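\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\zprank}{\operatorname{rank}_{\mathbb{Z}_p}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Tamely ramified Iwasawa modules]{On the ranks of tamely ramified Iwasawa modules over arbitrary number fields}
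\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R23, Secondary 11J81}

\begin{document}

\begin{abstract}
Let $k_\infty$ be the cyclotomic $\Zp$-extension of a number field $k$, and $S$ a finite set of primes not dividing $p$. Itoh computed the $\Zp$-rank of the $S$-ramified Iwasawa module of $k_\infty$ when $k$ is abelian, $p$ is odd and $S$ consists of rational primes. We treat arbitrary $k$, $p$ and $S$, without assuming Leopoldt's conjecture. We determine each multiplicity in the ramified part of this module up to an error bounded independently of $S$, and exactly for every $S$ beyond an explicit threshold. We also extend Itoh's finiteness theorem from $\Q$ to every totally real base field. The remaining multiplicities are determined assuming the algebraic independence of $p$-adic logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime number $p$, possibly $2$, a number field $F$, and a finite set $S$ of finite primes of $F$ not dividing $p$. For a finite extension $k$ of $F$, write $k_\infty=\bigcup_j k_j$ for its cyclotomic $\Zp$-extension. Let $M_S(k_\infty)$ be the maximal abelian pro-$p$ extension of $k_\infty$ unramified outside $S$, and $L(k_\infty)=M_\emptyset(k_\infty)$. Put
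\[ X_S(k_\infty)=\Gal(M_S(k_\infty)/k_\infty),\qquad Y_S(k_\infty)=\Gal(M_S(k_\infty)/L(k_\infty)). \]
By $\Zp$-rank we mean the dimension after tensoring with $\Q_p$. The ranks of these two modules differ by the Iwasawa invariant $\lambda(k)$, and the problem is to compute the second.

The minus part for CM-fields is well understood (see \cite{Sa}, \cite{KW}). Itoh, Mizusawa and Ozaki \cite{IMO} solved the problem for $k=\Q$. Itoh \cite[Theorem 6.4]{It} solved it for $F=\Q$, $k$ abelian and $p$ odd, by means of the following result.

\begin{known}[{\cite[Theorem 1.1]{It}}]
For $p$ odd, $k$ real abelian and a rational prime $q\neq p$, the group $Y_{\{q\}}(k_\infty)$ is finite.
\end{known}

Jaulent \cite{Ja21} considered, for odd $p$, abelian CM-extensions of degree prime to $p$ of a totally real $F$. Assuming Leopoldt's conjecture in the tower, he expressed the plus part through the $S$-units with trivial semi-local image at $p$. He evaluated this expression for $F=\Q$.

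Our first result extends Theorem A. For a prime $\fq$ of $F$ above $q$, put $n_\fq=[F_\fq:\Q_q]$. We say that $\fq$ has \emph{degree one} if $n_\fq=1$.

\begin{theorem}\label{finite}
Let $k$ be totally real.
\begin{enumerate}
\item If $k/F$ is abelian and $(|S|-1)\sum_{\fq\in S}n_\fq<[F:\Q]$, then $Y_S(k_\infty)$ is finite. In particular, it is finite whenever $k/F$ is abelian and $S$ is a single prime of $F$.
\item For any rational prime $q\ne p$, the rank of $Y_{\{q\}}(k_\infty)$ is at most half the number of primes of $k_\infty$ above $q$.
\end{enumerate}
\end{theorem}

We now turn to the rank formula. Fix an embedding of $\Qb$ in $C=\Qb_p$, and write $G_k$ for the absolute Galois group of $k$. Let $\rho$ run over the irreducible Artin representations of $G_F$ over $\Qb$, and let $\rho(1)$ be the twist by the cyclotomic character $\kappa$. We shall see that there are integers $y_S(\rho)\geq0$ such that, for every finite $k/F$,
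\begin{equation}\label{decomp}
Y_S(k_\infty)\otimes_{\Zp}C\cong\bigoplus_\rho\bigl(\rho(1)^{G_{k_\infty}}\bigr)^{\oplus y_S(\rho)},
\end{equation}
equivariantly if $k/F$ is Galois. So it suffices to compute $y_S(\rho)$.

Let $W$ be the space of $\rho$, let $V=\bigoplus_{\sigma\in G_\Q/G_F}\sigma W$ be the induced representation of $G_\Q$, and put $n=\dim V$. For each rational prime $q$ below $S$, fix a prime $\fQ_q$ of $\Qb$ above $q$, with decomposition group $D_q$. For a prime $\fq\mid q$ of $F$, let $V_\fq$ be the sum of the $n_\fq$ summands $\sigma W$ for which $\sigma^{-1}\fQ_q$ lies above $\fq$. Put
\[ B_q=\bigoplus_{\fq\in S,\ \fq\mid q}V_\fq^{D_q}\subset V. \]
With $J$ a complex conjugation and $T$ a subrepresentation of $V$, put
\begin{gather*}
m(T)=\sum_q\dim(B_q\cap T),\qquad u(T)=\dim T^{J=-1}+\dim T^{G_\Q},\\
y^0_S(\rho)=\max_T\,\bigl(m(T)-u(T)\bigr).
\end{gather*}
We abbreviate $m=m(V)$ and $u=u(V)$. In terms of decomposition groups $D_\fq$ and complex conjugations $J_v$ in $G_F$,
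\[ m=\sum_{\fq\in S}\dim W^{D_\fq},\qquad
u=r_2(F)\dim W+\sum_{v\text{ real}}\dim W^{J_v=-1}+\dim W^{G_F}. \]
Clearly $y^0_S(\rho)\geq\max(0,m-u)$. Equality holds if $V$ is irreducible, which is always the case for $F=\Q$.

\begin{theorem}\label{main}
Let $p$, $F$, $S$ and $\rho$ be arbitrary.
\begin{enumerate}
\item We have $y_S^0(\rho)\leq y_S(\rho)\leq y_S^0(\rho)+n/2$.
\item We have $y_S(\rho)=y_S^0(\rho)$ in each of the following cases.
\begin{enumerate}
\item $V$ is irreducible, and $a=m+n-u$ satisfies $a>n(n-1)$ or $n>a(a-1)$. The value is $\max(0,m-u)$.
\item The primes of degree one in $S$ contribute more than $n(n-1)$ to $m$. The value is $m-u$.
\item The subrepresentation $T_S$ generated by the $B_q$ is unchanged whenever at most $n(n-1)$ of the $B_q$ are discarded. The value is $m-u(T_S)$.
\end{enumerate}
\item Suppose that $\dim\rho=1$ and $y_S(\rho)=\max(0,m-u)$. Then the corresponding equality holds for $S\cup\{\fq\}$, for all but at most $n(n-1)$ primes $\fq\nmid p$ of degree one.
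\end{enumerate}
\end{theorem}

Itoh's formula follows from the case $n=1$ of (1), which now includes $p=2$. The total rank takes the following form.

\begin{corollary}\label{total}
Let $p$ be odd, and let $k=F$ have degree $d$ and $r$ infinite places. Let $\fq_1,\dots,\fq_s$ be the primes in $S$ of norm $\equiv1\pmod p$. Let $g_i$ be the number of primes of $k_\infty$ above $\fq_i$, numbered so that $g_1\geq\dots\geq g_s$. Put $\delta=1$ if $\mu_p\subset k$ and $s>r$, and $\delta=0$ otherwise. Then
\[ \zprank X_S(k_\infty)\geq\lambda(k)+\sum_{i>r}g_i-\delta. \]
Equality holds if more than $d(d-1)$ of the $\fq_i$ with $g_i=g_1$ have degree one.
\end{corollary}

One would like the exact value for every $S$, and Theorem A for every totally real field. We do not prove this unconditionally. Already for a cubic field, the missing statement is an instance of the $p$-adic four exponentials conjecture (Example \ref{four}). Theorem \ref{cond} gives both assertions assuming the algebraic independence of $p$-adic logarithms. The survey \cite{Fe} describes a recently proposed proof of Schanuel's conjecture and related work on $p$-adic logarithms. We have not checked that work and do not use it.

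The study of $p$-adic ranks through matrices of logarithms is developed in \cite{Wa}, \cite{Ja85}, \cite{La} and \cite{Roy}. Our use of Roy's theorem is close to Maksoud's \cite{Ma} for the Leopoldt and Gross defects. The threshold in (2) is in the spirit of Emsalem's work \cite{Em} on primes that split completely in a $\Zp$-extension.

Section 2 collects known facts. Section 3 describes $Y_S$ through a module of universal norms, which has the expected size even if Leopoldt's conjecture fails. Theorem \ref{finite} is proved in section 4, and Theorem \ref{main} in section 5. Section 6 contains the conditional result and examples.

\section{Preliminaries}

Let $E_k$ be the unit group of $k$. Put
\[ E_\infty=\varprojlim\,(E_{k_j}\otimes\Zp),\qquad
R_S=\bigoplus_{\fq\in S}\varprojlim\,\bigl((O_{k_j}/\fq O_{k_j})^\times\otimes\Zp\bigr), \]
with limits taken for the norm maps. As in \cite[section 2]{It}, class field theory gives an exact sequence
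\begin{equation}\label{cft}
E_\infty\longrightarrow R_S\longrightarrow Y_S(k_\infty)\longrightarrow0 .
\end{equation}
Finite primes are finitely decomposed in $k_\infty$. Hence $R_S$ and $Y_S(k_\infty)$ are finitely generated over $\Zp$.

\begin{lemma}\label{descent}
Let $K/k$ be a finite Galois extension, and $\Delta=\Gal(K_\infty/k_\infty)$. Then $Y_S(k_\infty)\otimes\Q_p\cong(Y_S(K_\infty)\otimes\Q_p)^\Delta$.
\end{lemma}

\begin{proof}
For large $j$, the group $\Delta$ acts faithfully on $K_j$, and the fields $K_j^\Delta$ are consecutive layers of $k_\infty$. Inclusion and norm give maps in both directions between the sequences \eqref{cft} for $k$ and $K$. Their composites are $|\Delta|$ and $\sum_{\sigma\in\Delta}\sigma$.
\end{proof}

We may therefore work with a field $K$ satisfying the following condition.

\medskip
\noindent\textbf{(A)} $K$ is a finite Galois extension of $\Q$ containing $F$ and $\mu_{2p}$, and all its primes above $S$ are inert in $K_\infty/K$.
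\medskip

Any $k$ lies in such a field: take a high layer over the Galois closure of $k(\mu_{2p})$.

We need two results from transcendence theory. By a \emph{logarithm} we mean the $p$-adic logarithm of an element of $\Qb$ that is a unit in $C$.

\begin{known}[Brumer \cite{Br}]
Logarithms that are linearly independent over $\Q$ are linearly independent over $\Qb$.
\end{known}

\begin{known}[{Roy \cite[Corollary 1]{Roy}}]
Let $M$ be a $d\times l$ matrix whose entries are $\Qb$-linear combinations of logarithms, and let $\theta>0$. Suppose that $l'\geq\theta d'$ whenever
\[ PMQ=\begin{pmatrix}M'&0\\ *&*\end{pmatrix} \]
with $P\in\mathrm{GL}_d(\Qb)$, $Q\in\mathrm{GL}_l(\Qb)$, and $M'$ of size $d'\times l'$, where $0<d'\leq d$ and $0\leq l'\leq l$. Then $M$ has rank at least $\theta d/(1+\theta)$.
\end{known}

\section{Properties of certain universal norms}

Let $K$ satisfy (A). We use the following notation:
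\begin{itemize}
\item $G=\Gal(K/\Q)$, $H=\Gal(K/F)$, and $\Sigma$ is the set of primes of $K$ above $S$;
\item $\Gamma=\Gal(K_\infty/K)$, with topological generator $\gamma$, and $\Lambda=\Zp[[\Gamma]]$;
\item $E=E_K\otimes\Qb$ and $U=O_K[1/b]^\times\otimes\Qb$, where $b$ is the product of the rational primes below $S$;
\item a subscript $C$ denotes extension of scalars to $C$.
\end{itemize}
Since $K_\infty=K(\mu_{p^\infty})$, the group $\Gamma$ is central in $\Gal(K_\infty/\Q)$.

The divisor map identifies $U/E$ with the permutation module $P$ on the primes of $K$ dividing $b$. We fix a $G$-equivariant splitting $U=E\oplus P$, so that $\Qb[\Sigma]\subset U$. By Theorem B, the $\Qb$-linear map $\log:U\to C$ is injective. Define a $G$-homomorphism
\[ \cL:U_C\longrightarrow C[G],\qquad \cL(x)=\sum_{\sigma\in G}\log(\sigma^{-1}x)\,\sigma\quad(x\in U). \]
Leopoldt's conjecture says that $\cL$ is injective on $E_C$. The module $\cN$ below is a substitute for $\cL(E_C)$.

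\begin{proposition}\label{key}
There is a $G$-submodule $\cN$ of $C[G]$, depending only on $K$ and $p$, such that $\cL(E_C)\subset\cN$, $\cN\cong E_C$, and
\[ \mathrm{Hom}_{\Zp}(Y_S(K_\infty),C(1))\cong\ker\bigl(C[\Sigma]\xrightarrow{\ \cL\ }C[G]/\cN\bigr) \]
as $G_F$-modules.
\end{proposition}

\begin{proof}
Let $\Omega$ be the maximal extension of $K$ unramified outside $p$. Write $H^i(K_j,\cdot)$ for the continuous cohomology of $\Gal(\Omega/K_j)$. Put $\bH^i=\varprojlim H^i(K_j,\Zp)$, with respect to corestriction. The facts on Galois cohomology used below are in \cite[Chapter VIII]{NSW}.

The limit can be computed with coefficients modulo $p^j$ at level $j$, and $\mu_{p^j}\subset K_j$. Hence $\bH^i(1)=\varprojlim H^i(K_j,\Zp(1))$. By Kummer theory,
\[ \bH^1(1)=E'_\infty:=\varprojlim\,(O_{K_j}[1/p]^\times\otimes\Zp). \]
Likewise $\bH^2(1)$ contains the limit of the $p$-class groups of the rings $O_{K_j}[1/p]$, and the quotient embeds in $\bigoplus_{v\mid p}\Zp$, where $v$ runs over primes of $K_\infty$. So $\bH^2$ is a finitely generated torsion $\Lambda$-module, by Iwasawa's theorem.

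\emph{Construction of $\cN$.} As $K$ is totally imaginary, $\Gal(\Omega/K)$ has $p$-cohomological dimension at most $2$. Shapiro's lemma and the sequence $0\to\Lambda\xrightarrow{\gamma-1}\Lambda\to\Zp\to0$ give
\[ 0\to(\bH^1)_\Gamma\to H^1(K,\Zp)\to(\bH^2)^\Gamma\to0,\qquad(\bH^2)_\Gamma\cong H^2(K,\Zp). \]
These maps are $G$-equivariant because $\Gamma$ is central. For the same reason, $\gamma-1$ is an equivariant endomorphism of the finite-dimensional space $\bH^2\otimes C$. Its kernel and cokernel thus have the same composition factors. Let $\cU\subset H^1(K,\Zp)_C$ be the span of the image of $\bH^1$. In the representation ring of $G$ we obtain
\begin{equation}\label{class}
[\cU]=[H^1(K,\Zp)_C]-[H^2(K,\Zp)_C].
\end{equation}

By class field theory, the dual of $H^1(K,\Zp)_C$ is $C[G]/\cL(E_C)$. We choose the sign so that the Frobenius element $\mathrm{Fr}_\fQ$ of $\fQ\in\Sigma$ corresponds to $\cL(\fQ)$.

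By local duality, the local $H^2$ with coefficients in $\Q_p$ vanish. Poitou--Tate duality then identifies the dual of $H^2(K,\Zp)_C$ with the space of locally trivial classes in $H^1(K,\Zp(1))_C=O_K[1/p]^\times\otimes C$. Such a class has valuation zero at all primes above $p$, so this space is $\ker(\cL|_{E_C})$.

Thus \eqref{class} gives $[\cU^*]=[C[G]]-[E_C]$. Define $\cN$ as the kernel of the surjection
\[ C[G]\to C[G]/\cL(E_C)\to\cU^*. \]
It contains $\cL(E_C)$ and is isomorphic to $E_C$.

\emph{The local maps.} A prime $\fQ\in\Sigma$ stays prime in $K_j$; let $\mathbb F_j$ be its residue field there. Its contribution to $R_S$ is $\varprojlim H^1(\mathbb F_j,\Zp(1))$, and the reduction map from $E'_\infty$ is restriction in cohomology. Evaluation at Frobenius identifies $H^1(\mathbb F_j,\Zp)$ with $\Zp$. The corestrictions become the identity, since the transfer sends Frobenius to Frobenius. Therefore $R_S(-1)$ is the permutation module $\Zp^\Sigma$, and the twisted reduction map is
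\[ \bH^1\longrightarrow\Zp^\Sigma,\qquad(\varphi_j)_j\longmapsto(\varphi_0(\mathrm{Fr}_\fQ))_{\fQ\in\Sigma}. \]

The valuations above $p$ show that an open subgroup of $\Gamma$ acts trivially on $E'_\infty/E_\infty$. On the other hand, $\Gamma$ acts on $R_S$ through $\kappa$. So $E_\infty$ and $E'_\infty$ span the same subspace of $R_S\otimes C$. Now \eqref{cft} shows that $Y_S(K_\infty)(-1)_C$ is the cokernel of $\cU\to C^\Sigma$. Dualizing gives the proposition.
\end{proof}

In particular, $Y_S(K_\infty)_C$ is a direct sum of representations $\rho(1)$. Given $\rho$, choose $K$ satisfying (A) such that $\rho$ factors through $H$, and let $y_S(\rho)$ be the multiplicity of $\rho(1)$. Lemma \ref{descent} shows that this does not depend on $K$ and that \eqref{decomp} holds. From now on $K$ is chosen in this way.

For a finite-dimensional $\Qb[G]$-module $V'$, consider the map
\[ \ell=\log\otimes1:(U\otimes V')^G\longrightarrow V'_C, \]
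which we also extend $C$-linearly. For a $\Qb$-subspace $A$ of $(U\otimes V')^G$, let $\rk A$ be the $C$-dimension of $\ell(A_C)$. For a submodule $T\subset V'$, put $A(T)=A\cap(U\otimes T)$.

Frobenius reciprocity identifies $(U\otimes W)^H$ with $(U\otimes V)^G$ by $z\mapsto\sum_{\sigma\in G/H}\sigma z$. We use the two subspaces
\[ A_S=(\Qb[\Sigma]\otimes W)^H=\bigoplus_{\fq\in S}A_{\{\fq\}},\qquad A_\infty=(E\otimes V)^G. \]

\begin{lemma}\label{linear}
There is a subspace $N\subset V_C$, containing $\ell(A_\infty)$, such that
\[ y_S(\rho)=\dim\ker\bigl(\ell:(A_S)_C\to V_C/N\bigr). \]
The same $N$ serves for all subsets of $S$. For every subrepresentation $T\subset V$,
\[ \dim A_S(T)=m(T),\qquad \dim A_\infty(T)=\dim(N\cap T_C)=\dim T-u(T). \]
\end{lemma}

\begin{proof}
Taking the coefficient of $1\in G$ identifies $(C[G]\otimes V)^G$ with $V_C$, and turns $\cL\otimes1$ into $\ell$. Let $N$ correspond to $(\cN\otimes V)^G$. The formula for $y_S(\rho)$ follows by applying the exact functor $(\,\cdot\otimes W)^H$ to Proposition \ref{key}.

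The space $N\cap T_C$ corresponds to $(\cN\otimes T)^G\cong A_\infty(T)_C$. By the unit theorem, $E\oplus\Qb\cong\Qb[G/\langle J\rangle]$. So its dimension is $\dim T^{J=1}-\dim T^G=\dim T-u(T)$.

Finally, taking coefficients at the primes of $K$ below the $\fQ_q$ identifies $(P\otimes T)^G$ with $\bigoplus_qT^{D_q}$. For $T=V$ it carries $A_S$ onto $\bigoplus_qB_q$. Hence $A_S(T)\cong\bigoplus_q(B_q\cap T)$.
\end{proof}

\section{Proof of Theorem \ref{finite}}

\begin{lemma}\label{slope}
Let $A\subset(U\otimes V')^G$ and $\mu\geq0$. If $\dim A(T)\leq\mu\dim T$ for every submodule $T\subset V'$, then $\rk A\geq\dim A/(1+\mu)$.
\end{lemma}

\begin{proof}
We may assume $A\neq0$, so that $\mu>0$. Write the matrix of $\ell$ with rows indexed by a basis of $A$ and columns by a basis of the dual of $V'$. Consider a zero block as in Theorem C. Since $\log$ is injective on $U$, it gives a subspace $A'\subset A$ of dimension $d'$ and a subspace $V''\subset V'$ of dimension $l'$ with $A'\subset U\otimes V''$. The elements of $A'$ are fixed by $G$, so $A'\subset A(T)$ for $T=\bigcap_\sigma\sigma V''$. Hence $d'\leq\mu l'$, and Theorem C applies with $\theta=1/\mu$.
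\end{proof}

We check the hypothesis for $A_S$ by a trace argument of the kind used for uncertainty inequalities (cf.\ \cite{DS}). Put $\widetilde m=\sum_{\fq\in S}n_\fq\dim W^{D_\fq}$.

\begin{proposition}\label{trace}
We have $m(T)\leq(\widetilde m/n)\dim T$ for every subrepresentation $T\subset V$. Consequently,
\[ \rk A_S\geq\frac{mn}{n+\widetilde m}. \]
\end{proposition}

\begin{proof}
Extend scalars to $\mathbb C$. Give $V$ a $G$-invariant Hermitian inner product for which the summands $\sigma W$ are orthogonal. Let $\pi$ be the orthogonal projection onto $T$; it commutes with $G$. By Schur's lemma, the composite of $\pi|_W$ with the projection onto $W$ is a scalar $t$. The same scalar occurs on each $\sigma W$, so taking traces gives $t=\dim T/n$.

Thus $\|\pi v\|^2=t\|v\|^2$ for $v\in\sigma W$. Since $V_\fq$ has $n_\fq$ such summands, the triangle and Cauchy--Schwarz inequalities give $\|\pi v\|^2\leq tn_\fq\|v\|^2$ for $v\in V_\fq$.

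The sum of $\|\pi v\|^2$ over an orthonormal basis of $B_q$ does not depend on the basis. A basis extending one of $B_q\cap T$ shows that it is at least $\dim(B_q\cap T)$. A basis adapted to the $V_\fq$ shows that it is at most $t\sum_{\fq\in S,\,\fq\mid q}n_\fq\dim W^{D_\fq}$. Summing over $q$ proves the first assertion. The second follows from Lemmas \ref{linear} and \ref{slope}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $k/F$ be abelian, and let $\rho(1)^{G_{k_\infty}}\neq0$. Then $\rho(1)$ factors through the abelian group $\Gal(k_\infty/F)$. As $k_\infty$ is totally real, $\rho$ is a totally odd character. Hence $u=n=[F:\Q]$ and $N=0$. Lemma \ref{linear} and Proposition \ref{trace} give
\[ y_S(\rho)=m-\rk A_S\leq\frac{m\widetilde m}{n+\widetilde m}. \]
The right side is less than $1$ when $(m-1)\widetilde m<n$. Since $m\leq|S|$ and $\widetilde m\leq\sum_{\fq\in S}n_\fq$, the hypothesis of (1) forces $Y_S(k_\infty)$ to have rank zero. It is therefore finite.

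For (2), take $F=k$ and let $S$ consist of the primes above $q$. Then $\widetilde m\leq n$, so $y_S(\rho)\leq m/2$. The characters $\rho$ in question differ from each other by characters of $\Gal(k_\infty/k)$. So the number of them that are trivial on $D_\fq$ is at most the number of primes of $k_\infty$ above $\fq$. Summing over $\rho$ proves (2).
\end{proof}

\section{The $\Zp$-rank for general $S$}

When the inequality in Lemma \ref{slope} holds only for large $\mu$, we first apply the Harder--Narasimhan construction. Given $A\subset(U\otimes V')^G$, define submodules $0=T_0\subsetneq\dots\subsetneq T_t=V'$ by choosing $T_i\supsetneq T_{i-1}$ to maximize $a_i/n_i$, where
\[ a_i=\dim A(T_i)-\dim A(T_{i-1}),\qquad n_i=\dim T_i-\dim T_{i-1}. \]
The ratios $a_i/n_i$ do not increase, since otherwise $T_{i+1}$ would have been a better choice than $T_i$.

\begin{lemma}\label{hn}
We have $\displaystyle\rk A\geq\sum_{i=1}^t\Bigl\lceil\frac{a_in_i}{a_i+n_i}\Bigr\rceil$.
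\end{lemma}

\begin{proof}
The space $A_i=A(T_i)/A(T_{i-1})$ embeds in $(U\otimes(T_i/T_{i-1}))^G$. For $T_{i-1}\subset T\subset T_i$ we have $A_i(T/T_{i-1})=A(T)/A(T_{i-1})$. By the choice of $T_i$, Lemma \ref{slope} applies to $A_i$ with $\mu=a_i/n_i$. So the integer $\rk A_i$ is at least $a_in_i/(a_i+n_i)$. The matrix of $\ell$ on $A$ is block triangular, with the matrices for the $A_i$ on the diagonal. Hence $\rk A\geq\sum_i\rk A_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $y=y_S(\rho)$ and $y^0=y^0_S(\rho)$. Let $I$ be the image of $(A_S)_C$ in $V_C/N$. By Lemma \ref{linear}, $y=m-\dim I$, and the image of $T_C$ in $V_C/N$ has dimension $u(T)$.

(1) The space $A_S(T)_C$ has dimension $m(T)$ and maps into the image of $T_C$. Hence $y\geq m(T)-u(T)$ for every $T$, which is the lower bound.

For the upper bound, take $A=A_\infty\oplus A_S$. Then
\begin{equation}\label{excess}
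\dim A(T)-\dim T=m(T)-u(T).
\end{equation}
Since $\ell(A_\infty)\subset N$ and $\dim N=\dim A_\infty$, we have $\dim I\geq\rk A-\dim A_\infty$. Thus $y\leq\dim A-\rk A$. Now use Lemma \ref{hn} and the identity
\[ a_i-\frac{a_in_i}{a_i+n_i}=\max(0,a_i-n_i)+\frac{\min(a_i,n_i)^2}{a_i+n_i}. \]
As the ratios $a_i/n_i$ do not increase, $\sum_i\max(0,a_i-n_i)$ equals $\dim A(T_j)-\dim T_j$ for some $j$. By \eqref{excess}, this is at most $y^0$. We obtain
\begin{equation}\label{error}
y\leq y^0+\sum_{i=1}^t\Bigl\lfloor\frac{\min(a_i,n_i)^2}{a_i+n_i}\Bigr\rfloor .
\end{equation}
The $i$th term is at most $n_i/2$, which proves (1).

(2a) Here $t=1$, $a_1=a$ and $n_1=n$. Either hypothesis gives $\min(a,n)^2<a+n$, so the sum in \eqref{error} vanishes.

(2b) Let $S'\subset S$ consist of the primes of degree one, and let $m'>n(n-1)$ be their contribution to $m$. Proposition \ref{trace} for $S'$ gives
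\[ \rk A_{S'}\geq\frac{m'n}{n+m'}>n-1. \]
So $I=V_C/N$, and $y=m-u\leq y^0$. By (1), equality holds.

(2c) We may assume $T_S\ne0$. Apply Lemma \ref{hn} to $V'=T_S$ and $A=A_S$. By hypothesis, more than $n(n-1)$ of the $B_q$ are not contained in $T_{t-1}$. Hence $a_t>n(n-1)$, and
\[ a_i/n_i\geq a_t/n_t>n-1\geq n_i-1\qquad(1\leq i\leq t). \]
It follows that $a_in_i/(a_i+n_i)>n_i-1$ for every $i$. So $\ell$ maps $(A_S)_C$ onto $(T_S)_C$. Therefore $y=m-u(T_S)=m(T_S)-u(T_S)\leq y^0$, and we conclude by (1).

(3) Suppose that there are $n(n-1)+1$ exceptional primes. Choose $K$ for the union of $S$ with these primes. By hypothesis, $(A_S)_C\to V_C/N$ is injective or surjective. Adding a prime $\fq\notin S$ adds the summand $A_{\{\fq\}}$, of dimension at most one. So $\fq$ is exceptional only if $I\neq V_C/N$, $\dim A_{\{\fq\}}=1$, and $A_{\{\fq\}}$ maps into $I$. Adding all the exceptional primes at once then leaves the proper subspace $I$ unchanged. This contradicts (2b).
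\end{proof}

\begin{proof}[Proof of Corollary \ref{total}]
Let $\omega$ be the Teichm\"uller character. The representations that contribute to \eqref{decomp} are $\rho=\omega^{-1}\psi$, where $\psi$ is a character of $\Gal(k_\infty/k)$ of finite order. For such $\rho$, the number $m$ counts the indices $i$ for which $\psi$ has order at most $g_i$. We have $u=r$, except that $u=r+1$ when $\mu_p\subset k$ and $\psi=1$.

Exactly $g_i$ characters $\psi$ have order at most $g_i$. Hence
\[ \sum_\psi\max(0,m-u)=\sum_{i>r}g_i-\delta, \]
and Theorem \ref{main}(1) gives the inequality. Under the additional hypothesis, each $\rho$ has $m=0$ or falls under (2b).
\end{proof}

\section{The remaining cases, and examples}

Consider the following standard conjecture.

\medskip
\noindent\textbf{(AI)} Logarithms that are linearly independent over $\Q$ are algebraically independent.
\medskip

\begin{theorem}\label{cond}
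Assume \textup{(AI)}, and put $A=A_\infty\oplus A_S$.
\begin{enumerate}
\item For all $F$, $S$ and $\rho$, the number $y_S(\rho)$ is the least dimension of the kernel of $\varphi\otimes1:A\to V$, as $\varphi$ runs over the $\Qb$-linear forms on $U$.
\item If $V$ is multiplicity free, then $y_S(\rho)=y_S^0(\rho)$. In particular, for every number field $k$ and every finite set $S$ of rational primes other than $p$,
\[ \zprank X_S(k_\infty)=\lambda(k)+\sum_\rho\max(0,m-u)\dim\rho(1)^{G_{k_\infty}}, \]
where $\rho$ runs over the irreducible Artin representations of $G_\Q$. Theorem A then holds for all totally real $k$ and all $p$.
\item If the primes of $S$ have degree one and lie above distinct rational primes, then $y_S(\rho)=\max(0,m-u)$. For such $S$, equality holds in Corollary \ref{total}.
\end{enumerate}
\end{theorem}

The number in (1) involves no logarithms. It is found by linear algebra from $G$, $H$, $\rho$, $J$ and the position of $\Sigma$ in the $G$-set of primes dividing $b$. The passage from (AI) to ranks of Galois modules is a familiar one (cf.\ \cite{Ja85}, \cite{Roy}).

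\begin{proof}
The minors of $\varphi\otimes1$, on any subspace of any $(U\otimes V')^G$, are polynomials over $\Qb$ in the values of $\varphi$ on a basis of $U$ taken from $K^\times$. By (AI), $\ell$ therefore has the largest rank attained by any $\varphi\otimes1$.

Let $V_1,\dots,V_h$ be pairwise non-isomorphic irreducible $G$-modules, and put $Z_i=(U\otimes V_i)^G$. The natural map $\bigoplus_iZ_i\otimes V_i^*\to U$ is injective. Dually,
\begin{equation}\label{onto}
U^*\longrightarrow\bigoplus_i\mathrm{Hom}(Z_i,V_i),\quad\varphi\mapsto\varphi\otimes1,\quad\text{is surjective.}
\end{equation}

(1) We have $\dim(E\otimes V_i)^G\leq\dim V_i$ for every irreducible $V_i$. By \eqref{onto} and the first paragraph, $\ell$ is injective on $((E\otimes V_i)^G)_C$. So $\cL$ is injective on $E_C$, and $\cN=\cL(E_C)$. Thus $\ell$ maps $(A_\infty)_C$ isomorphically onto $N$, and $y_S(\rho)=\dim A-\rk A$. This proves (1).

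(2) Write $V=\bigoplus_iV_i$, so that $A\subset\bigoplus_iZ_i$. Let $P_i\subset A^*$ be the image of $Z_i^*$. By \eqref{onto}, the coordinates of $\varphi\otimes1$ consist of $\dim V_i$ arbitrary elements of $P_i$ for each $i$. By Rado's transversal theorem in its defect form (see \cite[section 11.2]{Ox}), the largest dimension of their span is
\[ \min_{\Phi\subset\{1,\dots,h\}}\Bigl(\sum_{i\in\Phi}\dim V_i+\dim\sum_{i\notin\Phi}P_i\Bigr). \]
The annihilator of $\sum_{i\notin\Phi}P_i$ in $A$ is $A(T)$, where $T=\bigoplus_{i\in\Phi}V_i$. So the least dimension of the kernel is $\max_T(\dim A(T)-\dim T)$. This is $y^0_S(\rho)$ by \eqref{excess}.

The rank formula follows from \eqref{decomp} with $F=\Q$. If $k$ is totally real, each contributing $\rho$ has $\rho(J)=-1$. For $S=\{q\}$ we then have $m\leq n=u$.

(3) Choose $\fQ_q$ above the unique prime of $S$ dividing $q$, so that $B_q\subset W$. Writing $\fQ_q$ and $D_q$ also for their counterparts in $K$ and $G$, the map $\varphi\otimes1$ on $B_q$ is
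\[ w\longmapsto\sum_{\sigma\in G/D_q}\varphi(\sigma\fQ_q)\,\sigma w. \]
Since $\Qb[H]\to\mathrm{End}(W)$ is onto, every linear map $W\to V$ is induced by an element of $\Qb[G]$. As $D_q$ fixes $B_q$, every linear map $B_q\to V$ therefore has the displayed form. The values of $\varphi$ on $E$ and at the various $q$ can be chosen independently, and we can make $\varphi\otimes1$ injective on $A_\infty$. So the largest rank is $\min(n,n-u+m)$, and (1) gives the result.
\end{proof}

The following examples do not use (AI). In all of them $F=\Q$.

\begin{example}
Let $k$ be abelian. Every contributing $\rho$ is a character, so $y_S(\rho)=\max(0,m-u)$ for all $S$ and all $p$. Here $u=1$ if $\rho$ is odd or trivial, and $u=0$ otherwise. In the notation of \cite{It}, the roots of $f_{q,\chi}$ correspond to the characters $\rho$ that are trivial on $D_q$ and for which $\rho(1)$ restricts to $\chi$. Summing over $\rho$ gives \cite[Theorem 6.4]{It}. For even $\chi$, the degree of the least common multiple there counts the $\rho$ with $m>0$.
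\end{example}

\begin{example}
Let $k$ be abelian over an imaginary quadratic field. Each contributing $\rho$ is a character, or has $n=2$ and $u=1$. In the second case, Theorem \ref{main}(2a) gives $y_S(\rho)=\max(0,m-1)$ whenever $m\neq1$.

For $m=1$, the formula fails only if the contributing prime maps to zero in $V_C/N$. Two such primes together would give $y_S(\rho)=m=2$, which is impossible. So for each $\rho$ the formula holds for every $S$, except possibly when one particular prime is the only contributor to $m$.
\end{example}

\begin{example}
Let $k=\Q(\sqrt[3]{2})$ and $p=3$. Then $\lambda(k)=0$ by Iwasawa's criterion, since $k$ has class number one and a single prime above $3$. Let $S$ consist of $s\geq1$ primes $q\equiv4,7\pmod 9$ that split completely in $k$, such as $31$, $43$ and $157$.

Let $\tau$ be the two-dimensional constituent of the permutation representation attached to $k$. Only $\omega$ and $\tau\otimes\omega$ contribute to \eqref{decomp}, each with a one-dimensional space of invariants. By (2a), their multiplicities are $s-1$ and $2s-1$. Hence $\zprank X_S(k_\infty)=3s-2$.
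\end{example}

\begin{example}\label{four}
Let $k$ be a totally real non-Galois cubic field and $p=3$. Let $S=\{q\}$, where $q\equiv4,7\pmod9$ splits completely in $k$. With $\tau$ defined as before, the only multiplicity left open is that of $\tau\otimes\omega$, for which $n=m=u=2$ and $N=0$.

This representation is defined over $\Q$, and $A_S\otimes V^*$ embeds in $U$. In suitable bases, $\ell$ is therefore a $2\times2$ matrix of four $\Q$-linearly independent $3$-adic logarithms. By Lemma \ref{linear}, $Y_{\{q\}}(k_\infty)$ is finite if and only if its determinant is non-zero. Thus any extension of Theorem A to all totally real fields must prove these cases of the $p$-adic four exponentials conjecture.
\end{example}

\end{document}
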